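\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Li}{\operatorname{Li}_2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}

\title{An oscillating Hardy--Ramanujan formula and the zeros of the Durfee polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Durfee polynomial $D_n$ counts the partitions of $n$ by the side of their Durfee square. Canfield, Corteel and Savage conjectured in 1998 that all its zeros are real. We prove this for all sufficiently large $n$. We also show that the zeros are simple, separate them by explicit points, and prove that the zeros of $D_n$ and $D_{n+1}$ interlace. The main tool is a saddle point formula for $D_n$ on the negative axis.
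\end{abstract}

\section{Introduction}

The Durfee square of a partition $\lambda_1\ge\lambda_2\ge\cdots$ is the largest square contained in its Ferrers diagram. Its side is the largest $d$ with $\lambda_d\ge d$. Let $p(n,d)$ be the number of partitions of $n$ for which this side is $d$. The \emph{Durfee polynomial} is
\[
D_n(x)=\sum_{d=1}^{\delta}p(n,d)\,x^d,\qquad \delta=\lfloor\sqrt n\rfloor .
\]
For example, $D_9(x)=9x+20x^2+x^3$. The value at $x=1$ is the number of all partitions of $n$, for which Hardy and Ramanujan \cite{HR} found
\begin{equation}\label{eq:HR}
D_n(1)\sim\frac{1}{4\sqrt3\,n}\,e^{\pi\sqrt{2n/3}}.
\end{equation}

On the basis of numerical evidence, Canfield, Corteel and Savage \cite{CCS} conjectured that $D_n$ has only real zeros. In support of the conjecture they established asymptotic forms of several of its consequences. They gave an asymptotic formula for $p(n,d)$ and proved asymptotic normality, as well as log-concavity in $d$ for large $n$ when $d/\sqrt n$ stays away from $0$ and $1$. The distribution of the Durfee square was studied further by Mutafchiev \cite{Mut} and Canfield \cite{Can}; see Boyer and Goh \cite{BG} for the zeros of this and other families of partition polynomials. As far as we know, real-rootedness has not been proved for any infinite set of $n$.

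Asymptotic formulas for single coefficients do not decide the question, because there is exponential cancellation on the negative axis. For instance, we shall see that $D_n(-1)=O(e^{2.14\sqrt n})$, while the largest coefficient exceeds $e^{2.56\sqrt n}$ for large $n$.

In this paper we estimate $D_n(-y^2)$ directly. We follow the method used by Jiang and Wang \cite{JW} to extend \eqref{eq:HR} and Szekeres' formula \cite{Sze} to partitions in a rectangle. They replace a $q$-product by dilogarithms, uniformly in the parameters, and apply Cauchy's formula on the circle through the saddle point. The rest of that circle is controlled by a dilogarithm inequality near $q=1$ and by an elementary bound elsewhere. Here the integral is two-dimensional and there is a conjugate pair of saddle points, whose interference produces the zeros. Complex saddle points of dilogarithmic type were used earlier, for other problems, by Drmota and Gerhold \cite{DG} and by Wang and Krattenthaler \cite{WK}.

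\subsection{Main results}

Let $\Li$ be the principal branch of the dilogarithm. For $y>0$ define
\begin{equation}\label{eq:L}
L(y)=-2\Li(-iy)=2\int_0^y\frac{\log(1+ir)}{r}\,dr,\qquad \sqrt{L(y)}=\rho(y)+i\eta(y),
\end{equation}
where all square roots are principal. By Lemma \ref{lem:eta}, $\eta$ increases strictly from $0$ to $\pi/2$. For a given $n$ we may therefore define $0<y_1<\dots<y_{\delta-1}<y_\delta=\infty$ by
\begin{equation}\label{eq:yd}
\eta(y_d)=\frac{\pi d}{2\sqrt n},\qquad 1\le d\le\delta-1 .
\end{equation}

\begin{theorem}\label{thm:main}
There is an $n_0$ such that for every $n\ge n_0$ all zeros of $D_n$ are real and simple. They are $0$ and $-z_{n,1}^2,\dots,-z_{n,\delta-1}^2$, where
\[
y_d<z_{n,d}<y_{d+1},\qquad 1\le d\le\delta-1 .
\]
Moreover, the negative zeros of $D_n$ and $D_{n+1}$ interlace strictly:
\[
z_{n+1,1}<z_{n,1}<z_{n+1,2}<z_{n,2}<\cdots .
\]
\end{theorem}

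The main ingredient is the following formula.

\begin{theorem}\label{thm:asymp}
Let $y=y(n)>0$ satisfy $ny\to\infty$ and $\max(\log y,0)=o(n^{1/6})$. Put
\[
\kappa=\frac{iy}{1+iy},\qquad M=\frac{\sqrt{L}}{4\pi n\sqrt{\kappa}}\;e^{2\sqrt{nL}},
\]
with $L,\rho,\eta$ evaluated at $y$. Then, as $n\to\infty$,
\begin{align}
D_n(-y^2)&=2\Re M+o(|M|),\label{eq:as1}\\
\frac{\sqrt n}{\eta}\Big(e^{-\rho/\sqrt n}D_{n+1}(-y^2)-D_n(-y^2)\Big)&=-2\Im M+o(|M|).\label{eq:as2}
\end{align}
\end{theorem}

\begin{remark}
We do not compute $n_0$. Thus Theorem \ref{thm:main} proves the conjecture with at most finitely many exceptions, and does not prove it for every $n$. The other families of partitions examined in \cite{CCS} are not considered here.
\end{remark}

\begin{remark}
Let $n\ge n_0$. By Theorem \ref{thm:main}, the side of the Durfee square of a uniform partition of $n$ is distributed as $1$ plus a sum of independent Bernoulli variables with means $1/(1+z_{n,d}^2)$. Newton's inequalities give $p(n,d)^2>p(n,d-1)p(n,d+1)$ on the whole range $2\le d\le\delta-1$. The number of zeros in $[-y^2,0)$ is $\frac2\pi\sqrt n\,\eta(y)+O(1)$, uniformly in $y>0$, and this determines the limiting distribution of the zeros.
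\end{remark}

\begin{remark}
The formal substitution $iy=1$ gives $L=\pi^2/6$ and $\kappa=1/2$, and turns $M$ into the right side of \eqref{eq:HR}. The two conditions on $y$ mark real changes of behaviour: $D_n$ is described by Bessel functions when $y\asymp1/n$, and by a theta function when $\log y\asymp n^{1/6}$.
\end{remark}

Section \ref{sec:prelim} expresses $D_n(-y^2)$ as a double integral and collects the estimates for its integrand. Theorem \ref{thm:asymp} is proved in Section \ref{sec:asymp}, and Theorem \ref{thm:main} in Section \ref{sec:zeros}.

\medskip
\noindent{\bf Notation.} We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if both $A\lesssim B$ and $B\lesssim A$. The letter $c$ stands for a positive constant that may change from line to line. We put $(q)_d=\prod_{j=1}^d(1-q^j)$ and write $\|\phi\|$ for the distance from $\phi$ to $2\pi\mathbb Z$. Throughout,
\[
b=\log y,\qquad \ell=b+\frac{i\pi}2,\qquad \mu=\min(1,y).
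\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Background}

Deleting the Durfee square leaves two partitions with parts at most $d$, one of them after conjugation. Hence
\begin{equation}\label{eq:F}
F(x,q):=1+\sum_{n\ge1}D_n(x)q^n=\sum_{d\ge0}\frac{x^dq^{d^2}}{(q)_d^2}.
\end{equation}
For $q=e^{-t}$ with $\Re t>0$, Euler's identity \cite[Chapter 2]{And} reads
\[
E(u,t):=\prod_{j\ge0}\big(1+ue^{-(j+1/2)t}\big)=\sum_{k\ge0}\frac{u^ke^{-k^2t/2}}{(q)_k}.
\]
Taking a constant term gives the classical Frobenius form of \eqref{eq:F},
\begin{equation}\label{eq:CT}
F(u^2,e^{-t})=\frac1{2\pi}\int_{-\pi}^{\pi}E(ue^{i\phi},t)\,E(ue^{-i\phi},t)\,d\phi .
\end{equation}

We shall use the dilogarithm in the form
\begin{equation}\label{eq:cL}
\cL(\zeta)=\sum_{k\ge1}\frac{(-1)^{k-1}e^{k\zeta}}{k^2}\quad(\Re\zeta\le0),\qquad
\cL(\zeta)=\frac{\zeta^2}2+\frac{\pi^2}6-\cL(-\zeta)\quad(\Re\zeta>0).
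\end{equation}
By the inversion formula for $\Li$, we have $\cL(\zeta)=-\Li(-e^\zeta)$ for $|\Im\zeta|<\pi$. So $\cL$ is analytic on the plane slit along $\{i\alpha:\alpha\in\mathbb R,\ |\alpha|\ge\pi\}$. There $\cL'$ is a branch of $\log(1+e^\zeta)$. Note that $2\cL(\ell)=L$ and $\cL''(\ell)=\kappa$.

For $0<r\le1$ write $-\Li(-ire^{i\phi})-\Li(-ire^{-i\phi})=R(r,\phi)+iS(r,\phi)$, so that
\[
R(r,\phi)=\sum_{j\ge1}\frac{(-1)^{j-1}r^{2j}\cos2j\phi}{2j^2},\qquad
S(r,\phi)=2\sum_{j\ge0}\frac{(-1)^jr^{2j+1}\cos(2j+1)\phi}{(2j+1)^2}.
\]
Both functions are even in $\phi$. Replacing $\phi$ by $\phi+\pi$ preserves $R$ and changes the sign of $S$. For $r<1$,
\[
\partial_\phi R=-\arg(1+r^2e^{2i\phi}),\qquad \partial_\phi S=-\operatorname{artanh}\frac{2r\sin\phi}{1+r^2}.
\]
Thus $-\phi\le\partial_\phi R\le0$ on $[0,\pi/2]$, and $\partial_\phi S\le-r\sin\phi$ on $[0,\pi]$. Integrating, and using continuity at $r=1$, we get for $|\phi|\le\pi$
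\begin{gather}
R(r,0)-\frac{\phi^2}2\le R(r,\phi)\le R(r,0)\le\frac{\pi^2}{24},\label{eq:R}\\
S(r,\phi)\le S(r,0)-r(1-\cos\phi),\qquad |S(r,\phi)|\le S(r,0)\le2r .\label{eq:S}
\end{gather}
Also $S(r,\phi)\ge0$ for $|\phi|\le\pi/2$. For $y\le1$ we have $L=R(y,0)+iS(y,0)$. For $y\ge1$, \eqref{eq:cL} gives
\begin{equation}\label{eq:Lbig}
\Re L=b^2+\frac{\pi^2}{12}-R(1/y,0),\qquad \Im L=\pi b+S(1/y,0).
\end{equation}

\begin{lemma}\label{lem:eta}
We have $0<\eta<\rho$, and $\eta$ is an increasing bijection from $(0,\infty)$ onto $(0,\pi/2)$. As $y\to0$ we have $\rho\sim\eta\sim\sqrt y$. As $y\to\infty$,
\begin{equation}\label{eq:etabig}
\rho\sim b,\qquad \frac{2\eta}{\pi}=1-\frac{\pi^2}{6b^2}+O(b^{-4}).
\end{equation}
In particular $\eta^2\asymp\mu$ for all $y>0$. Finally, $\rho^2\ge b^2+\pi^2/24$ for $y\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:L}, $L$ lies in the open first quadrant, so $0<\eta<\rho$. Also $L\sim2iy$ as $y\to0$. As $y\to\infty$ we have $L=\ell^2+\pi^2/3+O(1/y)$, whence
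\[
\sqrt L=\ell+\frac{\pi^2}{6\ell}-\frac{\pi^4}{72\ell^3}+O(b^{-5}).
\]
This gives \eqref{eq:etabig}. The last assertion follows from $\rho^2\ge\Re L$, \eqref{eq:Lbig} and \eqref{eq:R}.

For the monotonicity, let $f=\log(1+iy)$. Then $\Re f>0$ and $0<\Im f<\pi/2$. Since $dL/db=2f$ and $df/db=1-e^{-f}$,
\[
L=\int_0^f\frac{2s\,ds}{1-e^{-s}}=f^2\int_0^1\frac{2s\,ds}{1-e^{-sf}} .
\]
The last integrand has negative imaginary part, so $\Im(f^2/L)>0$. As $\Re(f/\sqrt L)>0$, we conclude that $d\eta/db=\Im(f/\sqrt L)>0$.
\end{proof}

\subsection{Setting up the integral}

Let $y$ be as in Theorem \ref{thm:asymp}. The saddle point will be
\[
t_0=\sqrt{L/n}=v+iw_0,\qquad v=\frac{\rho}{\sqrt n},\quad w_0=\frac{\eta}{\sqrt n}.
\]
We integrate along $t=v+iw$ and write $\tau=w/v$. Put
\[
\Lambda=\frac\mu v,\qquad V=\frac{v\,e^{2nv}}{\sqrt{n\mu}}\asymp|M| .
\]
By Lemma \ref{lem:eta}, $\Lambda\asymp\sqrt{ny}$ for $y\le1$ and $\Lambda\gtrsim n^{1/3}$ for $y\ge1$. Altogether,
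\begin{equation}\label{eq:sizes}
\Lambda\to\infty,\qquad v\to0,\qquad v\rho^2\to0,\qquad nv=\rho^2/v\gtrsim\Lambda .
\end{equation}

The two formulas of Theorem \ref{thm:asymp} are treated together. For \eqref{eq:as1} let $\chi(w)=1$ and $\chi_0=1$. For \eqref{eq:as2} let $\chi(w)=(e^{iw}-1)/w_0$ and $\chi_0=i$. In both cases $|\chi(w)|\le1+|w|/w_0$. By Cauchy's formula the left side is
\begin{equation}\label{eq:cauchy}
\mathcal D=\frac1{2\pi}\int_{-\pi}^{\pi}F(-y^2,e^{-t})\,e^{nt}\chi(w)\,dw ,
\end{equation}
and we must show that $\mathcal D=2\Re(\chi_0M)+o(V)$.

Let $C_0\ge2$ be an absolute constant, to be fixed in Section \ref{sec:rem}. Introduce variables $\xi,\theta$ by
\begin{equation}\label{eq:scale}
w=w_0+\xi\sqrt{v/n},\qquad \phi=\theta/\sqrt\Lambda .
\end{equation}
Then
\begin{equation}\label{eq:scale2}
\rho\tau-\eta=\xi\sqrt v,\qquad \frac w{w_0}=1+O\Big(\frac{|\xi|}{\sqrt\Lambda}\Big),\qquad dw\,d\phi=\frac{v}{\sqrt{n\mu}}\,d\xi\,d\theta .
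\end{equation}
Fix $K\ge1$ and let $\mathcal B$ be the box $|\xi|,|\theta|\le K$. For large $n$ it lies in the rectangle $0\le w\le C_0v$, $|\phi|\le\pi$. Put
\[
P(\phi,t)=E(e^{\ell+i\phi},t)\,E(e^{\ell-i\phi},t).
\]
The integrand of \eqref{eq:cauchy} takes conjugate values at $\pm w$, so \eqref{eq:CT} with $u=iy$ gives
\begin{equation}\label{eq:split}
\mathcal D=2\Re(\cI_1+\cI_2)+\cI_3 .
\end{equation}
Here $\cI_1$ and $\cI_2$ are the integrals of $(2\pi)^{-2}P(\phi,t)e^{nt}\chi(w)$ over $\mathcal B$ and over the rest of the rectangle. The term $\cI_3$ is the part of \eqref{eq:cauchy} with $C_0v\le|w|\le\pi$.

\subsection{Supporting lemmas}

The first lemma describes $E$ near $q=1$. It plays the role of the dilogarithm expansion of the Gaussian polynomial in \cite{JW}. Our product may vanish in this region, so in general we claim only an upper bound. Define
\[
W(\zeta,\tau)=\int_0^\infty\log\big|1+e^{\zeta-(1+i\tau)s}\big|\,ds .
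\]

\begin{lemma}\label{lem:near}
Let $t=v(1+i\tau)$ with $0<v\le1$ and $|\tau|\le C_0$, and let $\zeta=b+i\alpha$ with $b,\alpha$ real. The following hold with constants depending only on $C_0$.
\begin{enumerate}
\item[(i)] $\log|E(e^\zeta,t)|\le W(\zeta,\tau)/v+O(1)$.
\item[(ii)] If the ray $\{\zeta-(1+i\tau)s:s\ge0\}$ lies in $\Omega=\{z:\Re z\le-1/2\text{ or }|\Im z|\le3\pi/4\}$, then $E(e^\zeta,t)=\exp(\cL(\zeta)/t+O(v))$.
\item[(iii)] If $b\le0$ or $|\alpha-\tau b|\le\pi$, then $W(\zeta,\tau)=\Re\big(\cL(\zeta)/(1+i\tau)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $u(s)=e^{\zeta-(1+i\tau)s}$ and $G(s)=\log|1+u(s)|$. Then $\log|E|$ is the sum of the values of $G$ at the midpoints of the cells $[jv,(j+1)v]$, $j\ge0$. We compare each value with the mean of $G$ on its cell. Since $|u(s)|=e^{b-s}$,
\[
|G''(s)|\lesssim\frac{|u|}{(1-|u|)^2}\le\frac1{(b-s)^2}.
\]
A cell at distance at least $kv$ from $b$, where $k\ge1$, therefore gives an error $O(k^{-2})$. These errors sum to $O(1)$.

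At most three cells remain. On such a cell, with midpoint $s^*$, we have $|u(s^*)-u(s)|\lesssim v$ and $|1+u(s)|\gtrsim|b-s|$. Hence $G(s^*)-G(s)\le\log\big(1+O(v/|b-s|)\big)$, and the mean of the right side is $O(1)$.

(ii) Apply the midpoint rule to $G(s)=\cL'(\zeta-(1+i\tau)s)$, whose integral over $[0,\infty)$ is $\cL(\zeta)/(1+i\tau)$. The error is $O(v\int|G''|)$. This is $O(v)$, because $|\cL'''(z)|=|2\cosh(z/2)|^{-2}\lesssim e^{-|\Re z|}$ on $\Omega$.

(iii) If the inequality assumed is strict, the ray avoids the slits, and we integrate $\cL'$ along it. The boundary cases follow by continuity.
\end{proof}

The next lemma handles all other roots of unity at once. It is effective because the integral in it equals $\Re L=\rho^2-\eta^2$, which is smaller than $\rho^2$.

\begin{lemma}\label{lem:far}
If $|u|=y$, $v>0$ and $0<|w|\le\pi$, then
\[
\log|E(u,v+iw)|\le\frac1{2v}\int_0^y\frac{\log(1+r^2)}r\,dr+\frac{2\pi\min(1,y)}{|w|}.
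\]
\end{lemma}

\begin{proof}
From $\log(1+a)\le a$ we get
\[
\log|1+re^{i\vartheta}|\le\frac12\log(1+r^2)+\frac{r}{1+r^2}\cos\vartheta .
\]
Sum this with $r=ye^{-(j+1/2)v}$ and $\vartheta=\arg u-(j+1/2)w$, $j\ge0$. The function $s\mapsto\log(1+y^2e^{-2s})$ is convex, so the first terms add up to at most the first term of the claim. The numbers $r/(1+r^2)$ form a unimodal sequence that is bounded by $\min(1,y)$ and tends to $0$. The partial sums of the cosines are at most $1/|\sin(w/2)|\le\pi/|w|$ in absolute value. Summation by parts finishes the proof.
\end{proof}

The last lemma shows that the saddle point is a global maximum near $q=1$. For $y>1$ it must be compared with saddle points on the other branches of the dilogarithm, which are indexed by $k$ below. Define
\[
Q(\phi,\tau)=(1+\tau^2)\big(\rho^2-W(\ell+i\phi,\tau)-W(\ell-i\phi,\tau)\big),\qquad \eta_k=\eta+\frac{\pi kb}{\rho}.
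\]

\begin{lemma}\label{lem:global}
For all $y>0$, $\tau\ge0$ and $|\phi|\le\pi$ there is an integer $k\ge0$, equal to $0$ if $y\le1$, such that
\[
Q(\phi,\tau)\ge c\Big((\rho\tau-\eta_k)^2+\mu\|\phi+k\pi\|^2+\frac{k^2}{\rho^2}\Big).
\]
Here $c>0$ is absolute.
\end{lemma}

\begin{proof}
We use $\Re L=\rho^2-\eta^2$ and $\Im L=2\rho\eta$.

Suppose first that $y\le1$. Lemma \ref{lem:near}(iii), \eqref{eq:R} and \eqref{eq:S} give
\[
Q=\rho^2(1+\tau^2)-R(y,\phi)-\tau S(y,\phi)\ge(\rho\tau-\eta)^2+\tau y(1-\cos\phi).
\]
Here $\rho^2\asymp\eta^2\asymp y$. If $\tau\ge\eta/(2\rho)$, the second term is $\gtrsim y\phi^2$. Otherwise the first term is $\gtrsim y\gtrsim y\phi^2$. This proves the claim with $k=0$.

Now let $y>1$, and put $r=1/y$ and $S_0=S(r,0)$. The function $W$ has period $2\pi i$ in $\zeta$. Choose $\alpha_\pm\equiv\pi/2\pm\phi\pmod{2\pi}$ with $|\alpha_\pm-\tau b|\le\pi$, and write $\alpha_\pm=A\pm\psi$. Then
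\[
A=(k+\tfrac12)\pi\ \text{ for an integer }k\ge-1,\qquad \psi\equiv\phi+k\pi\pmod{2\pi},\qquad|\psi|\le\pi .
\]
By Lemma \ref{lem:near}(iii), $Q=\rho^2(1+\tau^2)-X-\tau Y$, where $X+iY=\cL(b+i\alpha_+)+\cL(b+i\alpha_-)$. Formula \eqref{eq:cL} yields
\[
X=b^2-A^2-\psi^2+\frac{\pi^2}3-R(r,\psi),\qquad Y=2bA+(-1)^kS(r,\psi).
\]
By \eqref{eq:R} and \eqref{eq:Lbig},
\[
X\le\rho^2-\eta^2-\pi^2k(k+1)-\psi^2/2 .
\]

If $k\ge0$, then $Y\le2bA+S_0=2\rho\eta_k$, and hence
\[
Q\ge(\rho\tau-\eta_k)^2+\frac{\psi^2}2+\big[\pi^2k(k+1)-\eta_k^2+\eta^2\big].
\]
Since $\eta_k+\eta=(\pi(k+1)b+S_0)/\rho$, the bracket equals
\[
\frac{\pi^2k(k+1)}{\rho^2}\Big(\rho^2-b^2-\frac{bS_0}{\pi(k+1)}\Big).
\]
It vanishes for $k=0$. For $k\ge1$ we use $bS_0\le2be^{-b}\le2/e$ and Lemma \ref{lem:eta}. They show that the last factor is at least $\pi^2/24-1/(\pi e)>1/4$. The claim follows.

If $k=-1$, then $Y=-\pi b-S(r,\psi)\le2\rho\eta$, so $Q\ge(\rho\tau-\eta)^2+\psi^2/2$. When $|\psi|\le\pi/2$ we have $Y\le0$, and so $Q\ge\rho^2\tau^2+\eta^2$. In both cases $Q\gtrsim(\rho\tau-\eta)^2+1$. This gives the claim with $k$ replaced by $0$.
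\end{proof}

\section{Proof of the asymptotic formula}\label{sec:asymp}

We estimate the three terms of \eqref{eq:split}. Constants in this section do not depend on $K$, although the $o(\cdot)$ terms may.

\subsection{The main term $\cI_1$}

On $\mathcal B$ we have, uniformly, $\phi\to0$, $w/w_0\to1$, $t/t_0\to1$ and $\chi(w)\to\chi_0$.

We check that Lemma \ref{lem:near}(ii) applies to $\zeta=\ell\pm i\phi$. A point of the ray has real part greater than $-1/2$ only if $0\le s<b+1/2$. By Lemma \ref{lem:eta},
\[
\frac\eta\rho\Big(b+\frac12\Big)\le\frac\pi2+\frac12 .
\]
So the imaginary part $\pi/2\pm\phi-\tau s$ of such a point lies in $[-1/2-o(1),\pi/2+o(1)]$, as required.

Next, $|\cL^{(4)}|\lesssim e^{-|b|}\le\mu$ near $\ell$, and Taylor's formula gives
\[
\cL(\ell+i\phi)+\cL(\ell-i\phi)=L-\kappa\phi^2+O(\mu\phi^4).
\]
Since $L=nt_0^2$, we also have $nt+L/t=2nt_0+n(t-t_0)^2/t$. In the variables \eqref{eq:scale} this yields, uniformly on $\mathcal B$,
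\[
P(\phi,t)e^{nt}=\exp\Big(2nt_0-\frac v{t_0}\,\xi^2-\frac{v\kappa}{t_0\mu}\,\theta^2+o(1)\Big).
\]
The two coefficients have modulus $\asymp1$. The argument of the first lies in $(-\pi/4,0)$. The argument of the second is $\arctan(1/y)-\arctan(\eta/\rho)$. It lies in $(-\pi/4,\pi/2)$, and tends to $\pi/4$ as $y\to0$ and to $0$ as $y\to\infty$. Thus both real parts are bounded below by an absolute positive constant.

The Gaussian integral over $\mathbb R^2$ equals $\pi t_0\sqrt\mu/(v\sqrt\kappa)$. By \eqref{eq:scale2},
\begin{equation}\label{eq:I1}
\cI_1=\chi_0\frac{t_0e^{2nt_0}}{4\pi\sqrt{n\kappa}}+O(e^{-cK^2}V)+o(V)=\chi_0M+O(e^{-cK^2}V)+o(V).
\end{equation}

\subsection{The remainder terms $\cI_2$ and $\cI_3$}\label{sec:rem}

\emph{Step 1. The term $\cI_2$.}
Recall that $nv=\rho^2/v$. For $0\le\tau\le C_0$, Lemmas \ref{lem:near}(i) and \ref{lem:global} give
\[
|P(\phi,t)e^{nt}|\lesssim e^{2nv}\sum_{k}\exp\Big(-c\Big[\frac{(\rho\tau-\eta_k)^2}{v}+\Lambda\|\phi+k\pi\|^2+\frac{k^2}{v\rho^2}\Big]\Big).
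\]
The sum runs over $k\ge0$ if $y>1$, and consists of the term $k=0$ otherwise.

The term $k=0$ is $e^{-c(\xi^2+\theta^2)}$, and $|\chi|\lesssim1+|\xi|$. So it contributes $O(e^{-cK^2}V)$ outside $\mathcal B$.

For $k\ge1$ substitute $\rho\tau-\eta_k=\xi'\sqrt v$. Now $\eta\asymp1$ and $\eta_k\le\eta+\pi k$, so $|\chi|\lesssim k+|\xi'|$. By \eqref{eq:sizes}, these terms contribute
\[
\lesssim V\sum_{k\ge1}k\,e^{-ck^2/(v\rho^2)}=o(V).
\]
Therefore
\begin{equation}\label{eq:I2}
\cI_2=O(e^{-cK^2}V)+o(V).
\end{equation}

\emph{Step 2. The term $\cI_3$ when $y$ is not small.}
There is an absolute $c_*>0$ with $\eta^2\ge c_*\mu$. It also satisfies $nv\ge\eta^2/v\ge c_*\Lambda$. Fix $C_0\ge2$ and $y_*\in(0,1)$ so that
\[
2y_*+\frac{8\pi}{C_0}\le\frac{c_*}2 .
\]
For $C_0v\le|w|\le\pi$, Lemma \ref{lem:far} and \eqref{eq:CT} give
\[
\log|F(-y^2,e^{-t})e^{nt}|\le nv+\frac{\rho^2-\eta^2}{v}+\frac{4\pi\mu}{C_0v}\le2nv-\frac{c_*\Lambda}2 .
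\]
If $y\ge y_*$, then $\Lambda\gtrsim n^{1/3}$, while $1/w_0$ and $e^{2nv}/V$ are bounded by powers of $n$. Hence $\cI_3=o(V)$.

\medskip
\emph{Step 3. The term $\cI_3$ when $y<y_*$.}
Now $\Lambda$ may grow arbitrarily slowly, so we cannot afford to lose a power of $n$. We have
\[
y=\Lambda v,\qquad nv\asymp\Lambda,\qquad w_0\asymp v,\qquad V\asymp ve^{2nv}/\Lambda .
\]
Write $F(-y^2,q)=F_1+F_2$, where $F_1=1-y^2q/(1-q)^2$ consists of the terms $d\le1$ of \eqref{eq:F}.

With $F_1$ in place of $F$, the full integral \eqref{eq:cauchy} equals $-ny^2$ or $-y^2(e^{-v}(n+1)-n)/w_0$, according to the choice of $\chi$. Both are $O(v\Lambda^3)$. The part $|w|\le C_0v$ of that integral is $O(v\Lambda^2e^{nv})$, because $|F_1|\le1+\Lambda^2$. So $F_1$ contributes $o(V)$ to $\cI_3$.

To bound $F_2$ for $C_0v\le|w|\le\pi$, put $Z=\max(2y,\min(|w|,\sqrt v))$. On the circle $|x|=Z^2$, Lemma \ref{lem:far} and \eqref{eq:CT} give
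\[
\log|F(x,e^{-t})|\le\frac{Z^2}{2v}+\frac{4\pi Z}{|w|}\le\Big(2y_*+\frac{8\pi}{C_0}\Big)\Lambda+O(1)\le\frac{nv}2+O(1).
\]
Cauchy's estimate for the coefficients of $x^d$, $d\ge2$, then shows that
\[
|F_2|\lesssim(y/Z)^4e^{nv/2}\le y^4(w^{-4}+v^{-2})e^{nv/2}.
\]
Since $|\chi|\lesssim|w|/v$ here, $F_2$ contributes $O(y^4v^{-3}e^{3nv/2})=O(v\Lambda^4e^{3nv/2})$. This is $o(V)$.

\medskip
Thus $\cI_3=o(V)$ in all cases. Insert this, \eqref{eq:I1} and \eqref{eq:I2} in \eqref{eq:split}. Letting first $n\to\infty$ and then $K\to\infty$ proves Theorem \ref{thm:asymp}.\qed

\section{Proof of the main result}\label{sec:zeros}

We shall prove that for all large $n$ and all $1\le d\le\delta-1$:
\begin{enumerate}
\item[(A)] $(-1)^dD_n(-y_d^2)>0$;
\item[(B)] if $y_d<y<y_{d+1}$ and $D_n(-y^2)=0$, then $(-1)^{d+1}D_{n+1}(-y^2)>0$.
\end{enumerate}

These statements imply Theorem \ref{thm:main}. Indeed, $D_n(-y^2)$ has sign $(-1)^\delta$ for large $y$. So (A) gives a zero in each of the $\delta-1$ intervals $(y_d,y_{d+1})$. Together with $x=0$, these account for the degree of $D_n$. Next, $D_{n+1}(-y^2)$ is negative for small $y>0$. By (B) it has a zero in each interval $(z_{n,d-1},z_{n,d})$, where $z_{n,0}=0$. If $n+1$ is not a square, these are all its positive zeros in $y$. If $n+1$ is a square, its sign at infinity gives one more zero, beyond $z_{n,\delta-1}$.

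We argue by contradiction, first for (A) and then for (B). Suppose that the statement fails along a sequence of pairs $(n,d)$ with $n\to\infty$, and put $m=n-d^2$. After passing to a subsequence, one of the following holds:
\[
d\text{ is constant};\qquad d\to\infty\text{ and }m/n^{2/3}\to\infty;\qquad m=O(n^{2/3}).
\]
We show that in each case the statement is true along a further subsequence. Limits and constants below refer to the sequence under consideration.

\subsection{The smallest zeros}

Let $d$ be constant. Suppose that $a_1=1$ and that $a_2,\dots,a_r$ are positive integers. The coefficient of $q^N$ in $\prod_i(1-q^{a_i})^{-1}$ counts the lattice points of the simplex $x_i\ge0$, $\sum_{i\ge2}a_ix_i\le N$. By comparing volumes, it lies between
\[
\frac{N^{r-1}}{(r-1)!\prod a_i}\quad\text{and}\quad\frac{(N+\sum a_i)^{r-1}}{(r-1)!\prod a_i}.
\]
Apply this to $(q)_k^{-2}$ and to $(1-q)(q)_k^{-2}$. For fixed $k$ we obtain
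\[
p(n,k)\sim\frac{n^{2k-1}}{k!^2(2k-1)!},\qquad p(n+1,k)-p(n,k)\sim\frac{n^{2k-2}}{k!^2(2k-2)!}.
\]
For all $k$, the same expressions with $3n$ in place of $n$ are upper bounds. Put $y=u^2/(4n)$. By dominated convergence, locally uniformly in $u$,
\begin{equation}\label{eq:Hlim}
nD_n(-y^2)\to H(u),\qquad n^2\big(D_{n+1}(-y^2)-D_n(-y^2)\big)\to\frac u2H'(u)-H(u),
\end{equation}
where
\[
H(u)=\sum_{k\ge1}\frac{(-1)^k(u/2)^{4k}}{k!^2(2k-1)!}.
\]

Let $J_\nu$ and $I_\nu$ be the Bessel functions. Multiplying their power series gives $J_0(u)I_0(u)=\sum_{k\ge0}(-1)^k(u/2)^{4k}/(k!^2(2k)!)$. Using Bessel's equations we find
\[
H=\frac u2(J_0I_0)'=\frac u2(J_0I_1-J_1I_0),\qquad H'=-uJ_1I_1 .
\]
The positive zeros $j_{\nu,k}$ of $J_\nu$ are simple, increase with $\nu\ge0$, and satisfy $j_{0,k}<j_{1,k}<j_{0,k+1}$ \cite[\S\S15.21, 15.22, 15.6]{Wat}. Since $j_{1/2,k}=\pi k$,
\[
j_{0,d}<\pi d<j_{1,d}<j_{0,d+1}<\pi(d+1)<j_{1,d+1}.
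\]
As $I_0$ and $I_1$ are positive, $H$ has sign $(-1)^d$ on $[\pi d,j_{1,d}]$ and sign $(-1)^{d+1}$ on $[j_{0,d+1},\pi(d+1)]$. Between these two intervals $H'$ has sign $(-1)^{d+1}$.

By Lemma \ref{lem:eta}, $2\sqrt{ny_d}\to\pi d$, so \eqref{eq:Hlim} proves (A). If $y$ is as in (B), then along a subsequence $2\sqrt{ny}$ tends to a zero $u$ of $H$ in $[\pi d,\pi(d+1)]$. By \eqref{eq:Hlim}, $n^2D_{n+1}(-y^2)\to uH'(u)/2$, which has sign $(-1)^{d+1}$. This proves (B).

\subsection{The middle zeros}

Let $d\to\infty$ and $m/n^{2/3}\to\infty$. Then
\[
n\,\eta(y_d)^2\to\infty,\qquad n^{1/3}\Big(\frac\pi2-\eta(y_{d+1})\Big)\to\infty .
\]
By Lemma \ref{lem:eta}, Theorem \ref{thm:asymp} applies to any choice of $y\in[y_d,y_{d+1}]$. We have $M=|M|e^{i\Psi}$ with
\[
\Psi=2\sqrt n\,\eta+\arg\sqrt L-\arg\sqrt\kappa .
\]
The last two arguments both lie in $(0,\pi/4)$, so $|\Psi-2\sqrt n\,\eta|<\pi/4$.

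At $y=y_d$ this gives $(-1)^d\cos\Psi>1/\sqrt2$, and (A) follows from \eqref{eq:as1}. If $y$ is as in (B), then $\pi d-\pi/4<\Psi<\pi(d+1)+\pi/4$, and \eqref{eq:as1} forces $\cos\Psi\to0$. Hence $\Psi=\pi d+\pi/2+o(1)$, and \eqref{eq:as2} gives (B).

\subsection{The largest zeros}

Let $m=O(n^{2/3})$. Then $d\sim\sqrt n$. Also $m\ge2d+1$, because $d\le\delta-1$. In this range we compare the terms of $D_n$ directly, as in the classical argument of Hutchinson \cite{Hut}, but we allow many terms to be of the same size.

Let $p_2(N)$ be the coefficient of $q^N$ in $(q)_\infty^{-2}$, and put $\gamma=2\pi/\sqrt3$. The exact formula of Rademacher and Zuckerman \cite{RZ} yields constants $c_0>0$, $c_1$, $c_2$ such that
\begin{equation}\label{eq:p2}
p_2(N)=c_0N^{-5/4}e^{\gamma\sqrt N}\big(1+c_1N^{-1/2}+c_2N^{-1}+O(N^{-3/2})\big).
\end{equation}
Put $m_k=n-k^2$. By \eqref{eq:F},
\[
0\le p_2(m_k)-p(n,k)\le2\sum_{k<i\le m_k}p_2(m_k-i).
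\]
If $0\le m_k\le2m$, then $k/\sqrt{m_k+1}\gtrsim n^{1/6}$. So \eqref{eq:p2}, and the same argument for $n+1$, give
\begin{equation}\label{eq:trunc}
\frac{p(n,k)}{p_2(m_k)}=1+O(e^{-cn^{1/6}}),\qquad \frac{p(n+1,k)}{p_2(m_k+1)}=1+O(e^{-cn^{1/6}})\qquad(0\le m_k\le2m).
\end{equation}
For $1\le k\le\delta$ define
\[
T_k=y^{2k}p(n,k),\qquad U_k=y^{2k}p_2(m_k)\ge T_k,\qquad\text{and put}\quad \beta=\frac{\gamma d^2}{2m^{3/2}}\gtrsim1 .
\]
We may assume that $\beta$ tends to a limit $\beta_*\in(0,\infty]$.

\medskip
\emph{Step 1. Proof of (A).}
Squaring \eqref{eq:etabig} at $y_d$ gives $m/n=\frac{\pi^2}{3b^2}(1+O(b^{-2}))$. Therefore
\begin{equation}\label{eq:bd}
\log y_d=\frac{\gamma d}{2\sqrt m}+o(1).
\end{equation}
Take $y=y_d$ and $k=d+j$ with $j\ne0$. From $m-m_k=2dj+j^2$ we get
\[
2j\log y_d+\gamma(\sqrt{m_k}-\sqrt m)=-\frac{\gamma}{2\sqrt m}\big[(\sqrt{m_k}-\sqrt m)^2+j^2\big]+o(|j|).
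\]
We have $|m-m_k|\ge d|j|$ and $\max(m,m_k)\le m+2d|j|\le2m|j|$. Thus
\[
\frac{\gamma}{2\sqrt m}(\sqrt{m_k}-\sqrt m)^2\ge\frac{\beta|j|}8 .
\]
The power of $N$ in \eqref{eq:p2} contributes to $U_k/U_d$ a factor $O\big(((1+m)/(1+m_k))^{5/4}\big)$. This factor is bounded if $m_k\ge m/2$. Otherwise the left side of the last display is $\gtrsim\sqrt m$, and half of it absorbs the factor. We conclude that, uniformly in $j$,
\begin{equation}\label{eq:dom}
U_{d+j}\lesssim e^{-\beta|j|/20}\,U_d\qquad\text{at }y=y_d .
\end{equation}

If $\beta_*=\infty$, then \eqref{eq:trunc} and \eqref{eq:dom} give $(-1)^dD_n(-y_d^2)\sim T_d>0$.

If $\beta_*<\infty$, then $m\asymp n^{2/3}$, and $m_{d+j}\sim m$ for each fixed $j$. The same computation now gives
\begin{equation}\label{eq:gauss}
T_{d+j}/T_d\to e^{-\beta_*j^2}\qquad\text{at }y=y_d .
\end{equation}
Jacobi's triple product identity \cite[Theorem 2.8]{And} states that
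\begin{equation}\label{eq:theta}
\Theta(s):=\sum_{j\in\mathbb Z}(-1)^je^{-\beta_*(j^2-2sj)}=\prod_{k\ge1}(1-e^{-2k\beta_*})(1-e^{-(2k-1-2s)\beta_*})(1-e^{-(2k-1+2s)\beta_*}).
\end{equation}
By dominated convergence, $(-1)^dD_n(-y_d^2)/T_d\to\Theta(0)>0$. This completes the proof of (A) in all three cases. In particular, $D_n$ has only real zeros for large $n$.

\medskip
\emph{Step 2. Reduction of (B).}
Let $y$ be as in (B), and put $U=\max(U_d,U_{d+1})$. The ratio $U_k/U_{k'}$ increases with $y$ when $k>k'$. Apply \eqref{eq:dom} at $y_d$ to the indices below $d$. Apply it at $y_{d+1}$, with $d+1$ in place of $d$, to the indices above $d+1$, if there are any. Since $\beta$ increases with $d$, we obtain
\begin{equation}\label{eq:dom2}
U_{d+j}\lesssim e^{-\beta|j|/40}\,U\qquad(j\ne0,1).
\end{equation}
Put $r_k=p(n+1,k)/p(n,k)$ and $\varepsilon=\beta/d\gtrsim n^{-1/2}$. As $D_n(-y^2)=0$,
\begin{equation}\label{eq:B}
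(-1)^dD_{n+1}(-y^2)=\sum_{1\le d+j\le\delta}(-1)^j(r_{d+j}-r_d)T_{d+j}+\mathcal E .
\end{equation}
Here $|\mathcal E|=y^{2\delta+2}$ if $n+1$ is a square, and $\mathcal E=0$ otherwise.

Suppose that $n+1$ is a square, so that $m_\delta=2\delta$ and $m_{\delta-1}=4\delta-1$. The moduli of the zeros of $D_n$ add up to $p(n,\delta-1)/p(n,\delta)$, and this bounds $y^2$. By \eqref{eq:p2} and \eqref{eq:trunc},
\[
|\mathcal E|\lesssim U_\delta\,\frac{p_2(4\delta)}{p_2(2\delta)^2}\lesssim e^{-c\sqrt\delta}\,U=o(\varepsilon U).
\]

Next consider the indices $j\ne0,1$ with $|j|>m/(6d)$. For these $\beta|j|\gtrsim n^{1/6}$. Also $r_kT_k\le y^{2k}p_2(m_k+1)\lesssim U_k$, and $r_d$ is bounded. By \eqref{eq:dom2}, their total contribution to \eqref{eq:B} is $o(\varepsilon U)$.

For the other indices, \eqref{eq:p2} and \eqref{eq:trunc} give, with a constant $c_3$,
\begin{equation}\label{eq:rk}
r_k=1+\frac{\gamma}{2\sqrt{m_k}}+\frac{c_3}{m_k}+O(m_k^{-3/2})\qquad(1\le m_k\le2m).
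\end{equation}
If $|j|\le m/(6d)$, then $m/2\le m_{d+j}\le3m/2$, and \eqref{eq:rk} shows that
\begin{equation}\label{eq:rdiff}
|r_{d+j}-r_d|\lesssim\varepsilon|j| .
\end{equation}

\medskip
\emph{Step 3. Proof of (B) when $\beta_*=\infty$.}
The equation $D_n(-y^2)=0$, together with \eqref{eq:trunc} and \eqref{eq:dom2}, gives $T_d\sim T_{d+1}\sim U$. By Step 2, the terms $j\ne0,1$ of \eqref{eq:B} add up to $o(\varepsilon U)$. It remains to show that $r_{d+1}-r_d\gtrsim\varepsilon$.

Put $m'=m_{d+1}=m-2d-1$. We may assume that $m'$ is constant or tends to infinity. In the first case $r_{d+1}\to p_2(m'+1)/p_2(m')>1$, while $r_d\to1$ and $\varepsilon\to0$. In the second case
\[
\frac1{\sqrt{m'}}-\frac1{\sqrt m}\ge\frac d{m\sqrt{m'}}\gtrsim\varepsilon .
\]
The remaining terms that \eqref{eq:rk} contributes to $r_{d+1}-r_d$ are of smaller order than this difference, because $m/(dm')\le1/d+3/m'\to0$. So in both cases the right side of \eqref{eq:B} is negative for large $n$, which is (B).

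\medskip
\emph{Step 4. Proof of (B) when $\beta_*<\infty$.}
By \eqref{eq:bd}, $\log y_{d+1}-\log y_d\to\beta_*$. Along a subsequence, therefore, $y/y_d\to e^{\beta_*s}$ for some $s\in[0,1]$. Then $U\asymp T_d$, and \eqref{eq:gauss} gives
\[
T_{d+j}/T_d\to e^{-\beta_*(j^2-2sj)}
\]
for each fixed $j$. From $D_n(-y^2)=0$ and \eqref{eq:dom2} we get $\Theta(s)=0$. The product \eqref{eq:theta} then forces $s=1/2$.

For fixed $j$, \eqref{eq:rk} gives $(r_{d+j}-r_d)/\varepsilon\to j$. By Step 2, dominated convergence applies to \eqref{eq:B}, and
\[
\frac{(-1)^dD_{n+1}(-y^2)}{\varepsilon T_d}\to\sum_{j\in\mathbb Z}(-1)^jj\,e^{-\beta_*j(j-1)}=\frac{\Theta'(1/2)}{2\beta_*}=-\prod_{k\ge1}(1-e^{-2k\beta_*})^3<0 .
\]
This proves (B), and the proof of Theorem \ref{thm:main} is complete.\qed

\end{document}
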